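# The largest range of correlations in dynamically tuned Ising arrays with dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far correlations can extend in a Rydberg Ising array with interaction strength $U$ and single-atom dephasing rate $\gamma$, when the global Rabi frequency and detuning can be tuned at will. For every pulse shape, duration and system size, we prove that connected correlations decay exponentially, over a length at most of order $(1+U/\gamma)^2$. No global pulse can therefore create long-range Néel order, however weak the dephasing. We then construct a uniform pulse that creates correlations of order one over a distance of order $(U/\gamma)^2/\ln^3(U/\gamma)$ on a ribbon of the square lattice, so the exponent is optimal. The upper bound rests on a single functional of the pulse, which controls both the growth of entropy and the size of the Lieb-Robinson cone.

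## I. Introduction

A quantum system with short-range interactions needs time to become ordered. Starting from a product state, its correlations are essentially confined to a light cone [1,2]. In an isolated system this restriction is lifted by waiting. In an open system waiting also lets noise accumulate, and it is not obvious how much order can be reached at all.

Rydberg arrays display this competition directly. Lienhard *et al.* [3] ramped the drive of arrays of up to 36 atoms and observed antiferromagnetic correlations with a correlation length of about 1.5 sites (see also Ref. [4]). Simulations of $4\times4$ atoms showed that local dephasing accounts for the loss of correlations in their slower ramps. Later work reached hundreds of atoms [5], refined the short-time expansion of Ref. [3] (see Ref. [6]), and studied dephasing numerically for other protocols [7]. These studies concern particular pulses. They leave open whether a better pulse, for instance one that includes dynamical decoupling, could order an arbitrarily large array.

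The general limitations known for noisy devices [8–11] do not settle this question, because they require the noise alone to drive every state to one fixed point. Dephasing preserves all classical configurations, including the initial state and both Néel states. With local control it even permits computations of polynomial length [12]. A finite entanglement length is known above a noise threshold [13]. Lieb-Robinson bounds for open systems [14,15] give clustering at late times under additional assumptions, such as a relaxation gap. Relaxation through the interplay of a Hamiltonian and degenerate noise, known as hypocoercivity [16], has been studied for time-independent Lindblad generators [17].

Here we show that dephasing imposes a finite range on correlations for all global pulses, and we find this range up to logarithmic factors. As in Refs. [10,11], we combine entropy decay with locality. The new step is to prove both, for arbitrary time dependence, in terms of the same measure of the activity of the pulse.

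Section II states the results, and Sec. III defines the activity. We derive the upper bound in Sec. IV and describe the protocol that nearly attains it in Sec. V. The appendices contain the detailed proofs.

## II. Model and main results

We place $N$ atoms on a finite connected graph with graph distance $r_{ij}$. Each site has at most $z$ neighbors, and a ball of radius $r$ contains at most $\nu(1+r)^d$ sites. Chains, square lattices and triangular lattices are included, with open or periodic boundaries. With $\hbar=1$ and $n_i=(1+\sigma_i^z)/2$, the model is

$$
H(t)=\sum_i\Big[\frac{\Omega(t)}2\sigma_i^x-\big(\delta(t)+\delta_i\big)n_i\Big]+\sum_{\langle ij\rangle}U_{ij}n_in_j, \tag{1}
$$

$$
\dot\rho=-i[H,\rho]+\gamma\sum_i\Big(n_i\rho n_i-\tfrac12\{n_i,\rho\}\Big),\qquad \gamma>0. \tag{2}
$$

For $\delta_i=0$ this is the nearest-neighbor model of Ref. [3]. We assume $|U_{ij}|,|\delta_i|\le U$. A *pulse* is any pair of piecewise continuous functions $\Omega(t),\delta(t)$ on an interval $[0,T]$, with no restriction on amplitude, bandwidth or duration. At time $T$ we measure

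$$
g_{ij}=\langle n_in_j\rangle-\langle n_i\rangle\langle n_j\rangle .
$$

Throughout, $C$ and $c$ are positive constants that depend only on $z,d,\nu$ and may change from line to line.

**Theorem 1.** *For every product initial state, every pulse and every $N$,*

$$
|g_{ij}|\le C\,\xi^{d/2}e^{-r_{ij}/\xi},\qquad \xi=C\,(1+U/\gamma)^2. \tag{3}
$$

Summing the smaller of $1/4$ and Eq. (3) over displacements bounds the Néel structure factor of the square lattice by $C(\xi\ln\xi)^2$, independently of $N$. Long-range order would make it grow in proportion to $N$.

**Theorem 2.** *For all sufficiently large $U/\gamma$ there are a subgraph of the square lattice, with $\delta_i=0$ and $U_{ij}\in\{U/2,U\}$, and a pulse starting from $|{\downarrow\cdots\downarrow}\rangle$, such that $g_{ij}\ge1/25$ for a pair of atoms with*

$$
r_{ij}\ge c\,\frac{(U/\gamma)^2}{\ln^3(U/\gamma)} .
$$

Let $r_{\max}$ be the largest distance at which $|g_{ij}|\ge1/25$ can be achieved, over all subgraphs of the square lattice, all allowed couplings and all pulses. For large $x=U/\gamma$, the two theorems give

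$$
c\,\frac{x^2}{\ln^3x}\le r_{\max}\le C\,x^2\ln x. \tag{4}
$$

## III. Measuring the activity of a pulse

We move to the frame that rotates with the uniform terms $\Omega(t)$ and $\delta(t)$. In this frame $\sigma_i^z$ becomes $\sigma_i^u=u(t)\cdot\vec\sigma_i$, where $u(t)$ is a unit vector common to all atoms and $|\dot u|=|\Omega|$. Set $\kappa=\gamma/2$ and $E_i^uO=(O+\sigma_i^uO\sigma_i^u)/2$. Equation (2) becomes

$$
\dot\rho=-i[H_u,\rho]+\kappa\sum_i(E_i^u-1)\rho,\qquad
H_u=\sum_{\langle ij\rangle}J_{ij}\sigma_i^u\sigma_j^u+\sum_ih_i\sigma_i^u. \tag{5}
$$

Here $J_{ij}=U_{ij}/4$ and $h_i=\sum_jJ_{ij}-\delta_i/2$, so that

$$
|h_i|+\sum_j|J_{ij}|\le J:=(z+1)U/2. \tag{6}
$$

The pulse now enters only through the path $u(t)$. The two propositions below hold for any model of the form (5) obeying Eq. (6).

Put $\Lambda=8J+3\kappa$, and extend the path by $u(s)=u(0)$ for $s<0$. We define the *activity* $\tau$ by

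$$
\epsilon(t)=2\Lambda\int_{-\infty}^te^{-2\Lambda(t-s)}\,|u(t)\times u(s)|^2\,ds,\qquad
\tau=\kappa\int_0^T\epsilon(t)\,dt. \tag{7}
$$

Thus $\epsilon$ measures how much the dephasing axis has turned during the last time interval of length $1/\Lambda$. A long wait at $\Omega=0$ adds only a bounded amount to $\tau$, and a fast $\pi$ pulse adds almost nothing. This is why the activity, and not the duration, is the relevant clock.

## IV. Bounding correlations in time and space

### A. Heating of the array

Let $\mathcal D=N\ln2+\operatorname{Tr}\rho\ln\rho$ be the relative entropy with respect to the maximally mixed state.

**Proposition 1.** *For every initial state, $\mathcal D(T)\le N e^{-3\tau/20}$.*

The rate is independent of $N$. Dephasing directly damps only the coherence relative to the current axis. Appendix A shows that coherence relative to recent axes cannot be rebuilt quickly, so that a turning axis damps all directions.

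### B. Spreading of correlations

Let $w(t)$ be any continuous, piecewise smooth path of unit vectors, used as a reference axis. Define

$$
\eta(t)=|\dot w|+\Lambda|u\times w|,\qquad \ell=\frac1\kappa\int_0^T\eta^2\,dt. \tag{8}
$$

**Proposition 2.** *Let $O$ be supported on a set $X$, with $\|O\|\le1$. Let $\Gamma$ be the set of sites within distance $R\ge1$ of $X$, with $R$ an integer. Consider two models on the same graph, with the same $u(t)$, whose fields $h_i$ and bonds $J_{ij}$ agree inside $\Gamma$. Their Heisenberg evolutions of $O$ differ in norm by at most $C|\Gamma|e^{C\ell-R}$.*

The proof is in Appendix B. It is essential that $\ell$ is quadratic in $\eta$, as it is in the quantum Zeno effect.

For $r=r_{ij}\ge4$, take $R=\lfloor r/2\rfloor-1$. Delete every bond that does not lie inside one of the two balls of radius $R$ around $i$ and $j$, keeping the fields fixed. The balls then evolve independently, so $g_{ij}$ vanishes in the modified model. Applying Proposition 2 to $n_i$, $n_j$ and $n_in_j$ gives

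$$
|g_{ij}|\le C(1+r)^d\,e^{C\ell-r/2}. \tag{9}
$$

The same bound is trivial for $r<4$.

The choice $w=u$ gives $\ell=(2/\gamma)\int\Omega^2dt$. Correlations therefore spread at a speed of at most $C\Omega^2/\gamma$, whatever the interaction strength and detuning. For general pulses we need a smoother reference axis, constructed in Appendix C.

**Lemma 1.** *If $\Lambda T$ is a positive integer, $w$ can be chosen so that $\ell\le CK\tau$, where $K=(\Lambda/\kappa)^2$.*

### C. Closing the light cone

We now prove Theorem 1. A final wait at $\Omega=0$ does not change $g_{ij}$, so we may assume that $\Lambda T$ is a positive integer. By Lemma 1, the exponents $C\ell$ in Proposition 2 and Eq. (9) are at most $C_1K\tau$, for a fixed constant $C_1\ge1$.

If $C_1K\tau\le r/4$, Eq. (9) gives $|g_{ij}|\le Ce^{-r/8}$.

Otherwise $\tau>r/(4C_1K)$. Take $X=\{i,j\}$ and $R=\lceil2C_1K\tau\rceil$, and delete all bonds not inside $\Gamma$. By Proposition 2 this changes $g_{ij}$ by at most $C|\Gamma|e^{-C_1K\tau}$.

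The atoms of $\Gamma$ now evolve on their own. By Proposition 1 and Pinsker's inequality, their state is within $(2|\Gamma|)^{1/2}e^{-3\tau/40}$ in trace norm of the maximally mixed state, in which $g_{ij}=0$. Since $|\Gamma|\le C(1+K\tau)^d$ and $K\ge1$,

$$
|g_{ij}|\le C(1+K\tau)^de^{-K\tau}+C(1+K\tau)^{d/2}e^{-3\tau/40}\le CK^{d/2}e^{-\tau/20}.
$$

In both cases $|g_{ij}|\le CK^{d/2}e^{-r/(80C_1K)}$. As $K=[3+8(z+1)U/\gamma]^2$, this proves Eq. (3). ∎

## V. Reaching the bound on a facilitated ribbon

The quadratic scale has a simple origin. Under a weak drive, an atom on resonance flips about $(U/\gamma)^2$ times faster than an atom detuned by $U$. A wave of resonant flips can thus travel far before spontaneous flips matter, provided that isolated spontaneous flips cannot start waves of their own.

Set $p=(\gamma/U)^2$, and let $W$ be the smallest even integer with $W\ge\ln(1/p)$. The *ribbon* consists of the square-lattice sites

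$$
(a,b):\qquad a,b\ge0,\quad |a-b|\le2W,\quad a+b\le L .
$$

We add two *seed* atoms at $(-1,0)$ and $(0,-1)$. The *parents* of a ribbon site are those of its west and south neighbors that are present. The bond from a site to a parent has weight 1 if the site has two parents, and weight 2 if it has only one. We set $U_{ij}$ equal to $U/2$ times this weight.

Let $m_i\in\{0,\dots,6\}$ be the total weight of the bonds from $i$ to excited neighbors. A ribbon site whose parents are all excited has $m_i\ge2$. A seed always has $m_i\le1$.

The pulse has two stages.

1. Apply a $\pi$ pulse, a weak drive at $\delta=U/2$, and a second $\pi$ pulse. This randomizes the seeds and returns the ribbon to $|{\downarrow\cdots\downarrow}\rangle$.
2. Apply a weak drive whose detuning cycles through $\delta=\mu U/2$ with $\mu=2,\dots,6$. Atoms with $m_i\ge2$ then flip quickly, and the others rarely.

With probability close to $1/4$ both seeds are excited, and the whole ribbon heats to infinite temperature. Otherwise the ribbon stays almost empty. Appendix D proves both statements for $L=\lfloor c/(pW^3)\rfloor$. For any two distinct ribbon sites it gives, as $p\to0$,

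$$
\langle n_in_j\rangle\ge\frac1{16}-o(1),\qquad \langle n_i\rangle\le\frac18+0.0027+o(1). \tag{10}
$$

Hence $g_{ij}\ge0.046-o(1)>1/25$ for all such pairs. The two ends of the ribbon are a distance $L$ apart, which proves Theorem 2. ∎

## VI. Conclusion and outlook

The limitation by dephasing that Ref. [3] identified for particular ramps is a property of the model itself. It holds for every global pulse, in any dimension and at any nonzero dephasing rate. The best achievable range is $(U/\gamma)^2$ up to logarithms, which is parametrically larger than the distance of order $U/\gamma$ that a light cone covers in one dephasing time.

Our constants are not optimized, and Eq. (3) is not a numerical prediction for the measured correlation length. The protocol of Sec. V uses very long pulses and doubled bonds along the rim of the ribbon, and its correlations are not staggered. We do not know whether Néel order on a homogeneous lattice can reach the quadratic scale. Rydberg decay, noise shared between atoms, and the untruncated van der Waals tail lie outside Eqs. (1) and (2) and remain to be treated.

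## Appendix A: Entropy decay

We prove Proposition 1. By continuity we may take $\rho(0)$ of full rank. The evolution is unital, so $\rho$ keeps full rank and $\sqrt\rho$ depends smoothly on $\rho$.

Write $\|A\|_\rho=\|[A,\sqrt\rho]\|_2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. This seminorm obeys the product rule

$$
\|AB\|_\rho\le\|A\|\,\|B\|_\rho+\|A\|_\rho\|B\|.
$$

For $a\in\mathbb R^3$ define $q_i(a)=\|a\cdot\vec\sigma_i\|_\rho$ and $q(a)^2=\sum_iq_i(a)^2$. Let $Q$ be the trace of the positive quadratic form $q^2$. For a unit vector $a$ we have $q(a)^2\le Q$ and $q_i(a)^2\le2$.

We use two published results.

- For Hermitian $A$, the skew information $\|A\|_\rho^2$ is a convex function of $\rho$ [18].
- Let $\Pi_i$ replace atom $i$ by its normalized partial trace. The logarithmic Sobolev inequality for qubits [19] states that $\mathcal D\le2\sum_i\|(1-\Pi_i)\sqrt\rho\|_2^2$.

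Each nontrivial Pauli matrix anticommutes with the two others, so $Q=8\sum_i\|(1-\Pi_i)\sqrt\rho\|_2^2$. Therefore

$$
\mathcal D\le Q/4. \tag{A1}
$$

### 1. Entropy production

Let $\rho_i=\sigma_i^u\rho\,\sigma_i^u$. Then

$$
\dot{\mathcal D}=-\frac\kappa4\sum_i\operatorname{Tr}(\rho-\rho_i)(\ln\rho-\ln\rho_i)
\le-\kappa\sum_i\|\sqrt\rho-\sqrt{\rho_i}\|_2^2=-\kappa\,q(u)^2. \tag{A2}
$$

The inequality follows by expanding in the eigenbases of $\rho$ and $\rho_i$ and using $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$.

### 2. Two axes control all directions

Write a unit vector as $a=u\cos\theta+e\sin\theta$, with $e$ a unit vector orthogonal to $u$, and let $f=u\times e$. We have

$$
\sin\theta\,\sigma^e=\sigma^a-\cos\theta\,\sigma^u,\qquad i\sin\theta\,\sigma^f=\sigma^u\sigma^a-\cos\theta .
$$

Both $|\sin\theta|\,q_i(e)$ and $|\sin\theta|\,q_i(f)$ are thus at most $q_i(a)+q_i(u)$. Summing squares over the basis $(u,e,f)$ gives

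$$
|a\times u|^2\,Q\le5\,[q(a)^2+q(u)^2]. \tag{A3}
$$

### 3. Growth of coherence along a fixed axis

Fix a unit vector $a$. The Hamiltonian and the dephasing contribute additively to the derivative of $q(a)^2$.

Under the Hamiltonian part,

$$
\frac d{dt}[\sigma_i^a,\sqrt\rho]=-i\big[H_u,[\sigma_i^a,\sqrt\rho]\big]-i\big[[\sigma_i^a,H_u],\sqrt\rho\big].
$$

The first term preserves the Hilbert-Schmidt norm. In the second, $[\sigma_i^a,H_u]=[\sigma_i^a,\sigma_i^u](h_i+\sum_jJ_{ij}\sigma_j^u)$, and the product rule gives

$$
\|[\sigma_i^a,H_u]\|_\rho\le2J\,[q_i(a)+q_i(u)]+2\sum_j|J_{ij}|\,q_j(u).
$$

The symmetric matrix $(|J_{ij}|)$ has norm at most $J$. The Hamiltonian contribution is therefore at most $4Jq(a)^2+8Jq(a)q(u)$.

Dephasing of atom $k$ moves $\rho$ in the direction $(\kappa/2)(\rho_k-\rho)$. By convexity, its contribution to the derivative of $q_i(a)^2$ is at most

$$
\frac\kappa2\big(\|\sigma_i^a\|_{\rho_k}^2-\|\sigma_i^a\|_\rho^2\big).
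$$

This vanishes for $k\ne i$. For $k=i$ we have $\|\sigma_i^a\|_{\rho_i}=q_i\big(2(a\cdot u)u-a\big)\le2q_i(u)+q_i(a)$. The total dephasing contribution is at most $2\kappa q(u)^2+2\kappa q(a)q(u)$.

Adding the two and using $2xy\le x^2+y^2$, we obtain

$$
\frac d{dt}q(a)^2\le\Lambda\,[q(a)^2+q(u)^2]. \tag{A4}
$$

### 4. A modified entropy

Following the general idea of hypocoercivity [16], we add a correction to $\mathcal D$. Define

$$
G(t)=2\Lambda\int_{-\infty}^te^{-2\Lambda(t-s)}\,q\big(u(s)\big)^2\,ds,\qquad F=\mathcal D+\frac{\kappa}{4\Lambda}G,
$$

where $q$ is evaluated in the current state $\rho(t)$. Equations (A4) and (A3), averaged over $a=u(s)$, give

$$
\dot G\le-\Lambda G+3\Lambda q(u)^2,\qquad \epsilon\,Q\le5\,[G+q(u)^2].
$$

Together with Eq. (A2), they imply

$$
\dot F\le-\frac\kappa4\,[G+q(u)^2]\le-\frac{\kappa\epsilon}{20}\,Q.
$$

Since $G\le Q$ and $\kappa\le\Lambda/3$, Eq. (A1) gives $F\le Q/3$. Hence $\dot F\le-(3/20)\kappa\epsilon F$. Finally $\mathcal D\le F$ and $F(0)\le N\ln2+N/6\le N$. ∎

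## Appendix B: Light cone

We prove Proposition 2. Apply to all atoms the rotation that carries $w(t)$ to the $z$ axis and has angular velocity orthogonal to $w$. This adds a uniform field in the $xy$ plane, of strength $|\dot w|/2$.

Split each $\sigma_k^u$ into its $z$ part and its *transverse* part, which has norm $s=|u\times w|$. The Hamiltonian becomes a sum of one-site and two-site products. Those with a transverse factor at a given site have total norm at most $|\dot w|/2+2Js\le\eta$.

Write $E_k=E_k^z$ and $E_S=\prod_{k\in S}E_k$. The maps $E_k$, $1-E_k$ and $\Pi_k$ are contractions in operator norm. Choosing the sign of $u$ so that $|u-\hat z|\le\sqrt2\,s$, and evaluating on Pauli matrices, we find

$$
\|E_k^u-E_k\|\le\sqrt2\,s,\qquad E_k(E_k^u-1)E_k=-s^2E_k(1-\Pi_k). \tag{B1}
$$

Let $t$ now run backwards from the final time, and write the Heisenberg equation as $\dot O=\mathcal LO$. If Hamiltonian or dephasing terms are deleted from $\mathcal L$, it still generates contractions.

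Let $\mathcal N_k$ consist of $k$ and its neighbors. We follow three quantities:

$$
a_k=\|(1-E_k)O\|,\qquad b_k=\|(1-\Pi_k)E_{\mathcal N_k}O\|,\qquad f_k=\|(1-\Pi_k)O\| .
$$

They satisfy

$$
f_k\le b_k+2\sum_{l\in\mathcal N_k}a_l. \tag{B2}
$$

The differential inequalities below hold almost everywhere.

### 1. Off-diagonal part

The projection $1-E_k$ commutes with the dephasing of other atoms, and with every Hamiltonian term that has no transverse factor at $k$. On its range, $\kappa(E_k-1)$ acts as $-\kappa$.

What remains of $\mathcal L$ is $\kappa(E_k^u-E_k)$ and the terms with a transverse factor at $k$. This remainder has norm at most $C\eta$, and it annihilates operators that act trivially on $\mathcal N_k$. Hence

$$
\dot a_k\le-\kappa a_k+C\eta\sum_{l\in\mathcal N_k}f_l. \tag{B3}
$$

### 2. Diagonal part

For a set $S$, obtain $\mathcal L_S$ from $\mathcal L$ by deleting three kinds of terms: diagonal Hamiltonian terms supported in $S$, Hamiltonian terms with a transverse factor in $S$, and the dephasing of atoms in $S$. Then $\mathcal L_S$ commutes with $E_S$. We estimate the deleted terms in turn.

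- A diagonal term $V$ supported in $S$ gives $E_S[V,O]=[V,E_SO]=0$.
- A term $V$ with a transverse factor at $k\in S$ satisfies $E_k[V,E_kO]=0$. Thus $\|E_S[V,O]\|\le2\|V\|a_k$.
- By Eq. (B1), the dephasing of $k\in S$ contributes at most $\sqrt2\,\kappa s\,a_k+\kappa s^2f_k$.

Since $\kappa s\le\eta$, we conclude that

$$
\Big\|\frac d{dt}E_SO-\mathcal L_SE_SO\Big\|\le C\sum_{k\in S}\Big(\eta\,a_k+\frac{\eta^2}\kappa f_k\Big). \tag{B4}
$$

For $S=\mathcal N_k$, no term of $\mathcal L_S$ touches $k$, so $\mathcal L_S$ commutes with $1-\Pi_k$. Therefore

$$
\dot b_k\le C\sum_{l\in\mathcal N_k}\Big(\eta\,a_l+\frac{\eta^2}\kappa f_l\Big). \tag{B5}
$$

### 3. Weighted estimate

Let $r_k$ be the distance from $k$ to $X$. Define

$$
A=\max_ke^{r_k}a_k,\qquad B=\max_ke^{r_k}b_k,\qquad Y^2=A^2+B^2 .
$$

Initially $Y^2\le5$. Equation (B2) gives $f_k\le Ce^{-r_k}Y$, so Eqs. (B3) and (B5) become

$$
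\dot A\le-\kappa A+C\eta Y,\qquad \dot B\le C\eta A+C\frac{\eta^2}\kappa Y .
$$

It follows that

$$
\frac d{dt}Y^2\le-2\kappa A^2+C\eta AY+C\frac{\eta^2}\kappa Y^2\le-\kappa A^2+C\frac{\eta^2}\kappa Y^2 .
$$

Gronwall's inequality now gives, for all $t\le T$,

$$
Y(t)^2+\kappa\int_0^tA^2\,dt'\le5e^{C\ell}. \tag{B6}
$$

### 4. Comparison of the two models

Take $S=\{k:r_k=R\}$, and let $\tilde O$ be the evolution of the initial observable under $\mathcal L_S$. A term of $\mathcal L_S$ that reaches outside $\Gamma$ can meet $\Gamma$ only through a factor $\sigma^z$ on $S$. It therefore annihilates operators that are supported in $\Gamma$ and diagonal on $S$. The terms inside $\Gamma$ preserve this class of operators, so $\tilde O$ is the same in both models.

Initially $E_SO=O=\tilde O$. Equation (B4) and Duhamel's formula then give, in either model,

$$
\|O(T)-\tilde O(T)\|\le C|S|e^{-R}\Big[A(T)+\int_0^T\Big(\eta A+\frac{\eta^2}\kappa Y\Big)dt\Big].
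$$

By the Cauchy-Schwarz inequality and Eq. (B6), the bracket is at most $C(1+\sqrt\ell+\ell)e^{C\ell}$. Enlarging $C$ absorbs the prefactor, and the triangle inequality completes the proof. ∎

## Appendix C: Choice of the reference axis

We prove Lemma 1. Divide $[0,T]$ into intervals $I_1,\dots,I_M$ of length $1/\Lambda$, and set

$$
\alpha_{nm}=\Lambda^2\int_{I_n}\!dt\int_{I_m}\!ds\;|u(t)\times u(s)|^2 .
$$

For times in the same or adjacent intervals, the exponential in Eq. (7) is at least $e^{-4}$. Hence

$$
\sum_{n\le M}\alpha_{nn}+\sum_{n<M}\alpha_{n,n+1}\le C\Lambda\tau/\kappa. \tag{C1}
$$

By averaging over $s$, we can choose $w_n=\pm u(s_n)$ with $s_n\in I_n$ such that

$$
\Lambda\int_{I_n}|u\times w_n|^2dt\le\alpha_{nn}.
$$

Fix the signs so that $w_n\cdot w_{n+1}\ge0$, and put $w_{M+1}=w_M$.

For unit vectors, $|a\times b|=\|aa^{\mathsf T}-bb^{\mathsf T}\|$ obeys the triangle inequality. Thus $\varphi_n=|w_n\times w_{n+1}|$ satisfies, for $n<M$,

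$$
\varphi_n^2\le3(\alpha_{nn}+\alpha_{n,n+1}+\alpha_{n+1,n+1}).
$$

During $I_n$, move $w$ from $w_n$ to $w_{n+1}$ along the shorter great-circle arc at constant speed. Then $|\dot w|\le(\pi/2)\Lambda\varphi_n$ and $|u\times w|\le|u\times w_n|+\varphi_n$. Consequently $\int_{I_n}\eta^2dt\le C\Lambda(\alpha_{nn}+\varphi_n^2)$. Summing over $n$ and using Eq. (C1) gives $\ell\le C\Lambda^2\tau/\kappa^2$. ∎

## Appendix D: Dynamics on the ribbon

### 1. Reduction to a classical process

For fixed $N$ and constant detuning, write the generator of Eq. (2) as $\mathcal L_0+\Omega\mathcal L_1$. In the configuration basis, $\mathcal L_0$ vanishes on diagonal matrix elements and damps every other element at a rate of at least $\kappa$. The perturbation $\mathcal L_1$ maps diagonal matrices to off-diagonal ones.

Second-order perturbation theory for this finite matrix shows that, as $\Omega\to0$ at fixed rescaled time $\Omega^2t/\gamma$, the evolution converges to a classical spin-flip process. This is the rate equation of Ref. [20]. At $\delta=\mu U/2$, atom $i$ flips in either direction at the rescaled rate

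$$
\big[1+(\mu-m_i)^2/p\big]^{-1}. \tag{D1}
$$

No uniformity in $N$ is needed, because $\Omega$ may be chosen after $N$. Cycling rapidly, on the rescaled time scale, through several values of $\mu$ adds these rates, by the Lie-Trotter formula. Resonant $\pi$ pulses become exact as $\Omega\to\infty$. The ideal protocol below is therefore approximated to any accuracy by pulses allowed in Sec. II.

In stage 2 the flip rate $c_i$ is the sum of Eq. (D1) over $\mu=2,\dots,6$. It does not depend on the state of atom $i$, and

$$
c_i\ge1\ \text{ if } m_i\ge2,\qquad c_i\le2p\ \text{ if } m_i\le1. \tag{D2}
$$

Let $\lambda>0$ be the absolute constant obtained in Sec. D3 below. We run stage 2 for a rescaled time $N/\lambda$. Since $N\le(2W+1)(L+1)+2$, we can fix the constant in $L=\lfloor c/(pW^3)\rfloor$ so that, for small $p$,

$$
\zeta:=2pN/\lambda\le10^{-4}/W^2,\qquad N\le1/p. \tag{D3}
$$

We generate all stage-2 flips with $m_i\le1$ by thinning independent Poisson clocks of rate $2p$, one per site. A site is *marked* if its clock rings during stage 2. Marks are independent, and each has probability at most $\zeta$.

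### 2. Preparing the seeds

After the first $\pi$ pulse all atoms are excited. As long as no ribbon atom flips, the seeds have $m_i=1$ and every ribbon atom has $m_i\ge2$. For the corner $(0,0)$ this follows from its two bonds of weight 2, and for the other sites from their parents.

Drive at $\mu=1$ for a rescaled time $W$. The seeds flip independently at rate 1, while the probability that any ribbon atom flips is at most $NpW=o(1)$. After the second $\pi$ pulse, the ribbon is empty and the seeds are uniformly random, up to an error $o(1)$ in total variation.

### 3. Both seeds excited

The seeds stay excited except with probability $2\zeta$, so we may treat them as frozen. The ribbon dynamics is then reversible with respect to the uniform measure. We show that its spectral gap is at least an absolute constant $\lambda$. The argument adapts that of Martinelli and Toninelli [21], and the corresponding result for the North-East model is in Ref. [22].

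Call a site *free* if all its parents are excited. Free sites flip at rate at least 1. For an integer $h$, let $\chi_x$ be the indicator that there is no chain of $2h$ successive parents, starting from a parent of $x$, that are all in the state $\downarrow$.

The expected number of grandparents of a site that are reached through two $\downarrow$ sites is at most $\frac14+\frac38+\frac14=\frac78$. Different generations are independent, so $\chi_x=0$ has probability at most $(7/8)^h$.

Let $\mathcal T_x$ consist of $x$ and its ancestors in the ribbon up to generation $2h$. It has at most $n_h=(2h+1)^2$ sites, and each site belongs to at most $n_h$ such sets. Fix $h$ so that $n_h(7/8)^h\le1/4$.

Order the sites by $a+b$, breaking ties arbitrarily. Let $P_x$ average over all sites that precede $x$, and let $\Delta_xf$ be $f$ minus its average over site $x$. Norms are taken in $L^2$ of the uniform measure. Expand $f$ in products of the variables $\sigma^z$ and group the terms by their first site. This gives

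$$
\operatorname{Var}f=\sum_x\|P_x\Delta_xf\|^2 .
$$

Now split $\Delta_xf=\chi_x\Delta_xf+(1-\chi_x)\Delta_xf$. Under $P_x$, we may replace $\Delta_xf$ in the second part by its average $f_x$ over the preceding sites outside $\mathcal T_x$. The Cauchy-Schwarz inequality gives

$$
\|P_x(1-\chi_x)f_x\|^2\le(7/8)^h\|f_x\|^2 .
$$

Every product that occurs in $f_x$ has its first site in $\mathcal T_x$, so $\sum_x\|f_x\|^2\le n_h\operatorname{Var}f$. Therefore

$$
\operatorname{Var}f\le2\sum_x\|\chi_x\Delta_xf\|^2+\tfrac12\operatorname{Var}f. \tag{D4}
$$

When $\chi_x=1$, site $x$ can be flipped using only flips of free sites. First excite, in increasing order, all sites reached from $x$ by chains of $\downarrow$ parents. Then flip $x$, and undo the other flips in reverse order.

This path has at most $2n_h$ steps, all inside $\mathcal T_x$. A given step occurs in the paths of at most $n_h2^{n_h}$ pairs of a site $x$ and a starting configuration. Applying the Cauchy-Schwarz inequality along the paths, Eq. (D4) becomes

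$$
\operatorname{Var}f\le C\sum_y\|\mathbf 1_{\{y\text{ free}\}}\Delta_yf\|^2 ,
$$

with $C$ absolute. The sum on the right is at most the Dirichlet form of the process, which proves the gap bound.

After the time $N/\lambda$, the distance in total variation from the uniform measure is at most $2^{N/2}e^{-N}$. In this branch, $\langle n_i\rangle=\frac12+o(1)$ and $\langle n_in_j\rangle=\frac14+o(1)$ for distinct ribbon sites.

### 4. At most one seed excited

Define the *closure* of a set by repeatedly adding any site whose bonds to the set have total weight at least 2. Every atom that is ever excited belongs to the closure of the marks together with the initially excited seed, if there is one. We bound this closure by a perimeter argument and the intermediate-scale method of Aizenman and Lebowitz [23].

Distances in this subsection are in the maximum norm. Assume the following two conditions.

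(i) No mark lies within distance $4W$ of the origin.

(ii) Fewer than $W/2$ marks lie within distance $2W$ of any site.

By Eq. (D3), condition (i) fails with probability at most $27W^2\zeta$. Condition (ii) fails with probability at most $N(25W^2\zeta)^{W/2}\le N\,20^{-W}=o(1)$.

For a set $\mathcal A$ of ribbon sites, let $\mathcal P(\mathcal A)$ be the total weight of the bonds from $\mathcal A$ to parents outside $\mathcal A$. Each site has total parent weight 2, so

$$
\mathcal P(\mathcal A)=2|\mathcal A|-(\text{weight of the bonds inside }\mathcal A).
$$

Build the closure of the marks one site at a time, starting with the marks themselves. Adding a mark raises $\mathcal P$ by at most 2, and adding any later site does not raise it. By induction, each connected component $\mathcal A$ contains a mark and obeys

$$
\mathcal P(\mathcal A)\le2\times(\text{number of marks in }\mathcal A). \tag{D5}
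$$

Define the *size* of a component as the larger of the numbers of rows and columns that it meets. Suppose that some component reaches size $W$ or more. The first one to do so has size at most $2W-1$, since it is formed by joining smaller components at one site.

By (i), this component avoids the coordinate axes. It is also too small to touch both edges $a-b=\pm2W$. By symmetry, suppose that it avoids the edge $b-a=2W$.

In each of its rows, the leftmost site has a west parent outside the component. In each of its columns, the lowest site either has a south parent outside the component or lies on the edge $a-b=2W$. There is at most one such edge site per row. Thus $\mathcal P$ is at least the number of rows and at least the number of columns, so $\mathcal P\ge W$. Equation (D5) now contradicts (ii).

All components therefore have size less than $W$ and avoid the axes. A single excited seed gives the corner a weight of only 1, so it does not enlarge the closure within the ribbon. A ribbon site can thus be excited only if a mark lies within distance $W$ of it, which has probability at most $9W^2\zeta$. In this branch,

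$$
\langle n_i\rangle\le36W^2\zeta+o(1)\le0.0036+o(1).
$$

The branches of Secs. D3 and D4 have probabilities $\frac14+o(1)$ and $\frac34+o(1)$. Averaging over them gives Eq. (10). ∎
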